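\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\dd}{\operatorname{div}\operatorname{div}}
\begin{document}
\title{Unbounded Minimizers of Isotropic Hessian Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider second-order variational integrals
$$I(u)=\int_{B_1}F(D^2u)\,dz\eqno(1)$$
for scalar functions on the unit ball $B_1\subset\R^n$. The integrand is a $C^\infty$ function on the space $S^2(\R^n)$ of symmetric matrices, and for some $C\ge1$
$$C^{-1}|N|^2\le D^2F(A)(N,N)\le C|N|^2,\qquad A,N\in S^2(\R^n).\eqno(2)$$
A function $u\in W^{2,2}(B_1)$ is a {\it minimizer} if $I(u)\le I(u+v)$ for all $v\in W^{2,2}_0(B_1)$. By (2), a minimizer is determined by its boundary data, and minimizers are exactly the weak solutions of
$$\dd DF(D^2u)=0.\eqno(3)$$

The integrand is called {\it isotropic} if
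$$F(O^TAO)=F(A)\quad\hbox{for all }O\in O(n).\eqno(4)$$
Equivalently, $F(A)=G(\lambda(A))$, where $\lambda(A)$ is the list of eigenvalues and $G$ is a symmetric function on $\R^n$. We use three classical facts about this correspondence.

\medskip
(a) If $G$ is $C^\infty$, then so is $F$ [Ba].

(b) If $G$ is convex, then so is $F$ [D]. Applied to $G-|\lambda|^2/2C$ and $C|\lambda|^2/2-G$, this shows that $C^{-1}\le D^2G\le C$ implies (2).

(c) If $A=\sum\lambda_iv_i\otimes v_i$ with orthonormal $v_i$, then $DF(A)=\sum\partial_iG(\lambda)\,v_i\otimes v_i$ [Ba].

\medskip
For first-order integrals, scalar minimizers are smooth by the De Giorgi--Nash theorem. Vector-valued ones can be singular (Ne\v cas [N]; see also [SY1, MS]) and even unbounded (\v Sver\'ak and Yan [SY2]). Maz'ya [M] found irregular solutions of scalar equations of higher order, not of the form (3). For (1) itself, $C^{2,\alpha}$ minimizers are smooth [BW], and partial regularity for minimizers with bounded Hessian is proved in [BS1].

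The first singular minimizer of (1) was found recently by Bhattacharya and Skorobogatova [BS2]. It is the $C^{1,1}$ function obtained by dividing Cartan's cubic in $\R^5$ by $|z|$. Their integrand is adapted to the $SO(3)$ symmetry of the cubic, and (4) is not imposed. The volume of a gradient graph is an isotropic functional, but it does not satisfy (2); the singular critical points of it described in [BS2] again have bounded Hessian.

This leaves the question of what regularity survives under (2) and (4) together. There are two reasons to expect some.

First, consider a uniformly convex first-order integrand that depends only on the singular values of $Du$. All components of a minimizer then solve one scalar uniformly elliptic equation in divergence form, so they are H\"older continuous. Isotropy therefore excludes the unbounded examples of [SY2].

Second, for an isotropic fully nonlinear uniformly elliptic equation, second derivatives can blow up, as Nadirashvili and Vl\u adu\c t proved [NV], but solutions remain $C^{1,\varepsilon}$ [CC].

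We show that nothing similar holds for (1). Write $n=2k$ and
$$z=(x,y)\in\R^k\times\R^k,\qquad t=\frac{|x|^2-|y|^2}{|x|^2+|y|^2}.$$

\bigskip
{\bf Theorem 1.1.} {\it For every $\alpha<0$ there are $K>0$ and $k_0$ with the following property. For every $k\ge k_0$, the unbounded function
$$u(z)=|z|^{\alpha}\int_0^te^{-Ks^2/2}\,ds$$
is a minimizer of $(1)$ in $B_1\subset\R^{2k}$ for some smooth isotropic integrand satisfying $(2)$.}

\bigskip
Thus a minimizer with real-analytic boundary data can blow up at any prescribed power rate. For positive degrees an elementary function suffices.

\bigskip
{\bf Theorem 1.2.} {\it Let $0<\alpha<2$, $\alpha\ne1$. For all sufficiently large $k$, the function
$$u(z)=\frac{|x|^2-|y|^2}{|z|^{2-\alpha}}$$
is a minimizer of $(1)$ in $B_1\subset\R^{2k}$ for some smooth isotropic integrand satisfying $(2)$.}

\bigskip
In particular, every H\"older exponent in $(0,1)$ occurs as the exact exponent of a minimizer, and also as the exact exponent of the gradient of a minimizer. The constant in (2) depends on $\alpha$ and $k$. The proofs do not give the least possible dimension.

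\medskip
Section 2 contains a criterion for extending a function of the eigenvalues to a uniformly convex integrand. Section 3 reduces both theorems to conditions on a $2\times2$ matrix. These are checked in Section 4 for Theorem 1.2 and in Section 5 for Theorem 1.1.

\medskip
Here is the plan of the argument. The Hessian of $u=|z|^\alpha\varphi(t)$ has two eigenvalues $b_1,b_2$ of multiplicity $k-1$ and two further eigenvalues $\mu_1,\mu_2$. None of them depends on $k$. The two multiple eigenvalues carry almost all the energy, and this makes the integrand convex. On the other hand, $\mu_1$ and $\mu_2$ enter (3) at its leading order $k^2$, and at this order (3) is an algebraic equation.

We modify $|A|^2/2$ by two functions $f_1(t),f_2(t)$, which control the response of the integrand to $\mu_1$ and $\mu_2$. We solve the algebraic equation for $f_1,f_2$ and then correct the solution to an exact one by solving a linear ordinary differential equation.

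Fitting an integrand to a given homogeneous function goes back to [N]. The reduction of an $O(n)$-invariant problem to a two-point inequality between ordered spectra, followed by extension and symmetrization, is the technique of [NV, Sections 2 and 3]. We use it with the rearrangement inequality in place of Weyl's inequality.

\section{Convexity}

A subset of $\R^n$ is called symmetric if it is invariant under permutations of the coordinates. The following lemma is a homogeneous and symmetric version of the convex extension lemmas of [G, SY1, MS].

\bigskip
{\bf Lemma 2.1.} {\it Let $\Sigma\subset\R^n\setminus\{0\}$ be compact and symmetric. Let $g$ be smooth, symmetric and homogeneous of degree two on an open symmetric cone containing $\Sigma$. Suppose that

$(i)$ $g(\lambda)=|\lambda|^2/2$ and $D^2g(\lambda)>0$ for $\lambda\in\Sigma$;

$(ii)$ $\nabla g(\lambda)\cdot\lambda'<|\lambda||\lambda'|$ whenever $\lambda,\lambda'\in\Sigma$ lie on different rays.

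\noindent Then there is a smooth $F$ satisfying $(2)$ and $(4)$ such that $F(A)=g(\lambda(A))$ near every matrix whose spectrum lies in $r\Sigma$ for some $r\ge1$.}

\medskip
{\it Proof.} Let $\Sigma_0$ be the radial projection of $\Sigma$ to the unit sphere, and put $q=\sqrt{2g}$ near the cone over $\Sigma_0$. By (i), on $\Sigma_0$ the Hessian of $q$ is nonnegative and its kernel is the radial line. Use Taylor's formula for nearby pairs of points, and (ii) with compactness for the other pairs. We obtain a compact neighborhood $\Sigma_1$ of $\Sigma_0$ in the sphere and an $\varepsilon>0$ such that $q>\varepsilon$ on $\Sigma_1$ and
$$q(\lambda')-\nabla q(\lambda)\cdot\lambda'\ge\varepsilon(1-\lambda\cdot\lambda'),\qquad\lambda,\lambda'\in\Sigma_1.$$
Put $q_1=q-\varepsilon|\cdot|$. By this inequality, the convex function
$$q_2(\lambda')=\max\Big\{0,\ \max_{\lambda\in\Sigma_1}\nabla q_1(\lambda)\cdot\lambda'\Big\}$$
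equals $q_1$ on the cone over $\Sigma_1$.

Average $q_2$ over rotations with a smooth probability density concentrated near the identity. The result $q_3$ is nonnegative, convex, homogeneous of degree one, and smooth away from $0$. On compact subsets of the interior of $\Sigma_1$ it is as close to $q_1$ in $C^2$ as we wish.

Let $\chi$ be a cutoff function of degree zero, equal to $1$ near $\Sigma_0$ and supported in the cone over the interior of $\Sigma_1$. For a sufficiently concentrated density, the function
$$q_4=q_3+\chi(q_1-q_3)+\varepsilon|\cdot|$$
is positive on the sphere, and its Hessian is at least $\varepsilon/2$ on the tangent spaces of the sphere. It equals $q$ near $\Sigma_0$. These properties survive averaging over permutations, so we may assume that $q_4$ is symmetric. Then $G_0=q_4^2/2$ is symmetric and equals $g$ near the cone over $\Sigma$. Away from $0$ it is smooth, with Hessian between two positive constants.

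Fix $0<s_0<\min_\Sigma G_0$. Take a smooth convex nondecreasing function $\vartheta$ which is constant near $0$ and satisfies $\vartheta(s)=s$ for $s\ge s_0/2$. Take a smooth cutoff $\eta$ equal to $1$ for $s\le s_0/2$ and to $0$ for $s\ge s_0$. For small $\varepsilon'>0$, the function
$$G=\vartheta(G_0)+\varepsilon'\eta(G_0)|\lambda|^2$$
is smooth and symmetric, and its Hessian lies between two positive constants on all of $\R^n$. By (a) and (b), $F=G\circ\lambda$ has the required properties. $\square$

\section{Large multiplicities}

Let $\alpha<2$, $\alpha\ne1$, let $\varphi$ be smooth on $[-1,1]$ with $\varphi'>0$, and let $u=|z|^\alpha\varphi(t)$. On the unit sphere put
$$c=\sqrt{1-t^2}=2|x||y|,\qquad m=\alpha\varphi-2t\varphi'.$$
For $|t|<1$, the plane spanned by $(x,0)$ and $(0,y)$ has the orthonormal basis $z$, $\nu=\big(|y|\,x/|x|,\,-|x|\,y/|y|\big)$.

On the vectors orthogonal to this plane in the first and second factor $\R^k$, the Hessian $D^2u$ is multiplication by
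$$b_1=m+2\varphi'\quad\hbox{and}\quad b_2=m-2\varphi',$$
respectively. On the plane itself, differentiation in polar coordinates, with $t=\cos2\theta$ and $\nu=-\partial_\theta$, gives $D^2u=m\,{\rm Id}+2\varphi'B$, where
$$B=\begin{pmatrix}t+P&-\gamma c\\-\gamma c&-t-Q\end{pmatrix},\quad
P=\frac{\alpha(\alpha-2)\varphi}{2\varphi'},\quad Q=-\frac{2c^2\varphi''}{\varphi'},\quad\gamma=1-\alpha.\eqno(5)$$

Let $\beta_1\ge\beta_2$ be the eigenvalues of $B$, with unit eigenvectors $v_1,v_2$. Put
$$\mu_j=m+2\varphi'\beta_j,\qquad e_j=\mu_j-b_j,\qquad H=cz-t\nu,\qquad w_j=(v_j\cdot H)^2.$$
The unit vector $H$ has components $|y|$ and $|x|$ along $(x,0)/|x|$ and $(0,y)/|y|$, and $w_1+w_2=1$. For real numbers $f_1,f_2$ put
$$\sigma_1=1+(1+f_1)(\beta_1-1),\qquad\sigma_2=-1+(1+f_2)(\beta_2+1),$$
and define $E_0,E_1,E_2$ by
$$\frac{w_1\sigma_1+w_2\sigma_2+t}{c^2}=E_0+E_1f_1+E_2f_2.$$
In particular $E_1=w_1(\beta_1-1)/c^2$ and $E_2=w_2(\beta_2+1)/c^2$. All these quantities are independent of $k$.

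We impose the following conditions at every $t\in[-1,1]$.

\medskip
(A) $(m/\varphi')'\ne0$.

(B) $\min(1,\beta_1)>\max(-1,\beta_2)$.

(C) $(E_1,E_2)\ne(0,0)$, and there are $f_1,f_2>-1$ such that
$$E_0+E_1f_1+E_2f_2=0,\qquad\min(1,\sigma_1)>\max(-1,\sigma_2).\eqno(6)$$
\indent\phantom{(C) }Moreover, $E_2(1)\ne0$ and $E_1(-1)\ne0$.

\medskip
The trace and determinant of $B$ are smooth in $t$, so under (B) the $\beta_j$ are smooth on $[-1,1]$. Also, (5) and (B) give $e_2(1)=e_1(-1)=0$. Lemma 3.1 below shows that the $E_j$ extend smoothly to $t=\pm1$, so (C) makes sense at the endpoints.

\bigskip
{\bf Proposition 3.1.} {\it Assume $(A)$, $(B)$ and $(C)$. For all sufficiently large $k$, the function $u$ is a minimizer of $(1)$ in $B_1\subset\R^{2k}$ for a smooth $F$ satisfying $(2)$ and $(4)$.}

\bigskip
We first define the integrand near the spectrum of $D^2u$. Put $h=1/k$ and
$$\lambda(t)=(b_1,\dots,b_1,\mu_1;\ b_2,\dots,b_2,\mu_2)\in\R^k\times\R^k.$$
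Let $\Sigma$ consist of all permutations of the vectors $\lambda(t)$, $|t|\le1$. By (B), the first $k$ entries of $\lambda(t)$ are strictly larger than the last $k$.

Suppose that the $k$ largest entries of a vector $\lambda$ are strictly larger than the others. Let $p_1$ and $p_2$ be the means of these two groups, and let $\xi_1,\xi_2\in\R^k$ be the vectors of deviations from the means. At $\lambda(t)$ we have
$$p_j=b_j+he_j,\qquad|\xi_j|^2=(1-h)e_j^2.$$

Extend $b_j$ and $e_j$ smoothly to a slightly larger interval. We have $b_1>b_2$, and by (A) the direction of $(b_1,b_2)$ turns with nonzero speed. Hence, for small $h$, the map $(r,t)\mapsto r\,p(t)$, $r>0$, is a diffeomorphism onto a sector, and it depends smoothly on $h$. We regard functions of $t$ as functions of degree zero on this sector, and we put $\rho_j(r\,p(t))=r^2(1-h)e_j(t)^2$. For smooth functions $f_1(t),f_2(t)$, likewise extended, define
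$$g(\lambda)=\frac12|\lambda|^2+\frac12\sum_{j=1}^2f_j(p)\big(|\xi_j|^2-\rho_j(p)\big).\eqno(7)$$
This function is smooth, symmetric and homogeneous of degree two on an open cone containing $\Sigma$. The last sum vanishes on the cone over $\Sigma$. Write $\tilde g(A)=g(\lambda(A))$.

Put $\delta=(1-t^2)\,d/dt$. We call a family $L$ of differential operators on $[-1,1]$, depending on $h$, {\it regular at $t_0$} if near $t_0$ it has the form
$$L=\sum_{i=0}^2\ell_i(t,h)(h\delta)^i,\qquad\sum_{i=0}^2\ell_i(t_0,0)\zeta^i=a(1+\theta\zeta)^2.$$
Here the $\ell_i$ are smooth up to $h=0$, the numbers $a,\theta$ are real and nonzero, and $\theta t_0<0$ if $t_0=\pm1$.

The proposition rests on three lemmas, which are proved at the end of the section.

\bigskip
{\bf Lemma 3.1.} {\it Assume $(A)$ and $(B)$. Then $E_0,E_1,E_2$ are smooth on $[-1,1]$, and on the unit sphere
$$h^2\dd D\tilde g(D^2u)=L_0+L_1f_1+L_2f_2.$$
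Here $L_0$ is a function and $L_1,L_2$ are linear differential operators in $t$, with coefficients smooth in $(t,h)$ up to $h=0$. At $h=0$ we have $L_0=8\varphi'E_0$, and $L_j$ is multiplication by $8\varphi'E_j$. If $E_j(t_0)\ne0$ and $(j,t_0)\ne(1,1),(2,-1)$, then $L_j$ is regular at $t_0$.}

\bigskip
{\bf Lemma 3.2.} {\it Suppose that at each point of $[-1,1]$ at least one of $L_1,L_2$ is regular. Then for small $h$ and every $\psi\in C^\infty[-1,1]$ there are $f_1,f_2\in C^\infty[-1,1]$ such that
$$L_1f_1+L_2f_2=\psi,\qquad\|f_j\|_{C^2}\le C\|\psi\|_{C^2},$$
with $C$ independent of $h$.}

\bigskip
{\bf Lemma 3.3.} {\it Assume $(A)$ and $(B)$, and let $\varepsilon>0$. Suppose that $\|f_j\|_{C^2}\le1/\varepsilon$, $1+f_j\ge\varepsilon$, and $\min(1,\sigma_1)\ge\max(-1,\sigma_2)+\varepsilon$ on $[-1,1]$. If $k$ is large enough, depending only on $\varepsilon$, $\alpha$ and $\varphi$, then $g$ satisfies the hypotheses of Lemma 2.1.}

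\bigskip
{\it Proof of Proposition 3.1.} Since $(E_1,E_2)\ne(0,0)$, a solution of (6) at one point extends smoothly to a neighborhood: keep one unknown fixed and solve for the other. At each $t$, the solutions of (6) with $f_j>-1$ form a convex set. A partition of unity therefore gives smooth functions $f_1^0,f_2^0>-1$ satisfying (6) on all of $[-1,1]$. They do not depend on $k$.

By Lemma 3.1, the function $\psi=-(L_0+L_1f_1^0+L_2f_2^0)$ is $O(h)$ in $C^2$. By (C) and Lemma 3.1, the hypothesis of Lemma 3.2 holds. Adding the functions given by that lemma to $f_j^0$, we obtain smooth $f_j=f_j^0+O(h)$, with the error measured in $C^2$, such that
$$L_0+L_1f_1+L_2f_2=0.$$
For large $k$, Lemma 3.3 applies to these $f_j$. Let $F$ be the integrand given by Lemma 2.1.

For $0<|z|\le1$, the spectrum of $D^2u(z)$ is $|z|^{\alpha-2}\lambda(t)$, and $|z|^{\alpha-2}\ge1$. Hence $DF(D^2u)=D\tilde g(D^2u)$. This field is homogeneous, so (3) holds in $B_1\setminus\{0\}$.

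Take $k$ so large that also $n>4$ and $n>4-2\alpha$. Then $u\in W^{2,2}(B_1)$ and $DF(D^2u)\in L^2(B_1)$. Moreover, $C_c^\infty(B_1\setminus\{0\})$ is dense in $W_0^{2,2}(B_1)$. Thus $u$ is a weak solution of (3) in $B_1$, and so it is a minimizer. $\square$

\bigskip
{\it Proof of Lemma 3.1.} Put $z_1=(x,0)$, $z_2=(0,y)$, $X_a=|z_a|^2$ and $\partial_a=\partial/\partial X_a$. Let $I_1,I_2$ be the projections onto the two factors $\R^k$. Consider matrix fields
$$S=\sum_as_aI_a+\sum_{a,b}T_{ab}\,z_a\otimes z_b,\eqno(8)$$
whose coefficients are smooth functions of $(X_1,X_2)$ on the closed quadrant minus the origin. These fields form an algebra whose multiplication rule does not involve $k$. The Hessian $A=D^2u$ belongs to it, with $s_a=2\partial_au$ and $T_{ab}=4\partial_a\partial_bu$.

Put ${\cal D}_a=1+2hX_a\partial_a$. From ${\rm div}(fz_a)=(k+2X_a\partial_a)f$ we obtain
$$h^2\dd S=\sum_{a,b}{\cal D}_a({\cal D}_b+h\delta_{ab})T_{ab}+2h\sum_a{\cal D}_a\partial_as_a,\eqno(9)$$
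where $\delta_{ab}$ is the Kronecker symbol. At $h=0$ the right side is $\sum T_{ab}$. On the unit sphere $z_1\cdot H=z_2\cdot H=c/2$, so
$$\sum_{a,b}T_{ab}=\frac4{c^2}\big(S(H,H)-s_1|y|^2-s_2|x|^2\big).\eqno(10)$$
For $S=A$ this equals $8\varphi'(B(H,H)+t)/c^2=8\varphi'E_0$. This proves the statements about $E_0$ and $L_0=h^2\Delta^2u$.

Let $J_j$ be the spectral projection of $A$ belonging to the pair $b_j,\mu_j$. By (B), the polynomials $(\lambda-b_j)(\lambda-\mu_j)$, $j=1,2$, are coprime. By B\'ezout's identity, $J_j$ is a polynomial in $A$ with smooth coefficients independent of $k$. It is therefore a field (8), with $s_a=\delta_{aj}$.

Consequently $(A-b_j)J_j$ is a field (8) with $s_a=0$. Denote its other coefficients by $T^j_{ab}$. For $|t|<1$ this field is $e_jv_j\otimes v_j$. By (10), $\sum T^j_{ab}=8\varphi'E_j$, so $E_j$ is smooth on $[-1,1]$.

We now differentiate (7). Let ${\bf 1}_a\in\R^n$ be the indicator vector of the $a$-th group of entries, and let ${\bf i}_j$ be the coordinate vector of the entry $\mu_j$. At $\lambda(t)$ we have $\xi_j=e_j({\bf i}_j-h{\bf 1}_j)$ and $\nabla p_a=h{\bf 1}_a$, and the derivatives of $\rho_j$ are divisible by $e_j$. Hence
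$$\nabla g(\lambda(t))=\lambda(t)+\sum_jf_jN_j,\qquad
N_j=\tfrac12\nabla\big(|\xi_j|^2-\rho_j\big)=e_j\Big({\bf i}_j+h\sum_a\kappa_{ja}{\bf 1}_a\Big),\eqno(11)$$
where the $\kappa_{ja}(t,h)$ are smooth up to $h=0$. By (c), on the unit sphere
$$D\tilde g(A)=A+\sum_jf_j\Big((A-b_j)J_j+he_j\sum_a\kappa_{ja}J_a\Big).$$
This field is homogeneous of degree $\alpha-2$. Inserting it into (9) defines $L_1,L_2$ and gives their values at $h=0$.

It remains to check regularity. On homogeneous functions, restricted to the sphere, ${\cal D}_1$ and ${\cal D}_2$ act as $1+h\delta$ and $1-h\delta$, up to $h$ times a smooth function.

The contribution of the $s_a$ to (9) consists of terms ${\cal D}_a\partial_a(h^2e_j\kappa_{ja}f_j)$, with the argument extended homogeneously. Near an interior point, $e_j\,d/dt$ is a smooth multiple of $\delta$. The same is true near $1$ for $j=2$ and near $-1$ for $j=1$, because $e_2(1)=e_1(-1)=0$. In these cases the contribution is $h$ times a combination of $1$, $h\delta$, $(h\delta)^2$ with smooth coefficients.

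So $L_j$ has the required form near such points. Its polynomial at $h=0$ is $\sum T^j_{ab}\eta_a\eta_b$, with $\eta=(1+\zeta,1-\zeta)$. For $|t|<1$, writing $v_j$ in terms of $z_1,z_2$ gives
$$\sum_{a,b}T^j_{ab}\eta_a\eta_b=\frac{4e_j}{c^2}\,(v_j\cdot H+\zeta\,v_j\cdot\nu)^2.$$
If $E_j\ne0$, this equals $8\varphi'E_j(1+\theta\zeta)^2$ with $\theta=(v_j\cdot\nu)/(v_j\cdot H)$. Since $\gamma c\ne0$, the vector $z$ is not an eigenvector of $B$, and so $\theta\ne0$.

As $t\to1$ we have $v_2\to\pm\nu$ and $H\to-\nu$, so $\theta\to-1$ for $j=2$. As $t\to-1$ we have $v_1\to\pm\nu$ and $H\to\nu$, so $\theta\to1$ for $j=1$. The endpoint cases follow by continuity. $\square$

\bigskip
{\it Proof of Lemma 3.2.} We use the standard method of freezing coefficients. Let $L\in\{L_1,L_2\}$ be regular at $t_0$. Put
$$W=\theta(1-t_0^2)\frac d{dt}\quad\hbox{if }|t_0|<1,\qquad W=2\theta(1-t_0t)\frac d{dt}\quad\hbox{if }t_0=\pm1.$$
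We consider $W$ on the line in the first case and on the half-line $t_0t\le1$ in the second. Near $t_0$, the field $\theta\delta$ is $W$ times a smooth function equal to $1$ at $t_0$. Therefore
$$L=a(1+hW)^2+\sum_{i=0}^2r_i(t,h)(hW)^i,\qquad r_i(t_0,0)=0.$$

The flow $\Phi_s$ of $-W$ is affine. For $s\ge0$ it preserves the line or half-line and satisfies $0<\Phi_s'\le1$; at an endpoint this is where $\theta t_0<0$ is used. The operator
$$Rf=\int_0^\infty e^{-s}f\circ\Phi_{hs}\,ds$$
is a right inverse of $1+hW$ and commutes with $W$. It has norm at most $1$ with respect to each of the norms
$$\|f\|_{M,\varepsilon}=\sup_t\sum_{i=0}^M\frac{\varepsilon^i}{i!}|f^{(i)}(t)|.$$
Since $hWR=1-R$, the operators $(hW)^iR^2$, $i\le2$, have norm at most $4$.

Choose a neighborhood of $t_0$ on which $\sum|r_i|\le|a|/32$ for small $h$. Cover $[-1,1]$ by finitely many such intervals $U_l$, with no point in more than two of them. Let $L_{j(l)}$, $a_l$ and $R_l$ be the corresponding objects. Take a partition of unity $\chi_l$, and cutoffs $0\le\tilde\chi_l\le1$ supported in $U_l$ and equal to $1$ on the support of $\chi_l$. Put
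$$S_l\psi=a_l^{-1}\tilde\chi_lR_l^2(\chi_l\psi).$$
Then $\sum_lL_{j(l)}S_l=1+Z$, where $Z$ collects the terms containing $r_i$ and the commutators with $\tilde\chi_l$. Each commutator is $h$ times a combination of $1$ and $hW$ with smooth coefficients.

Multiplication by a smooth function $r$ multiplies the sum defining $\|\cdot\|_{M,\varepsilon}$, at the point $t$, by at most $|r(t)|+O(\varepsilon)$. It follows that for $0<\varepsilon\le1$
$$\|Z\|_{M,\varepsilon}\le\tfrac14+C_0h+C_M\varepsilon,$$
where $C_0$ does not depend on $M$, and neither constant depends on $h$.

Suppose that $C_0h\le1/8$. For each $M$ choose $\varepsilon$ with $C_M\varepsilon\le1/8$. The Neumann series for $(1+Z)^{-1}\psi$ then converges in every $C^M$, with bounds independent of $h$. The functions $f_j=\sum_{j(l)=j}S_l(1+Z)^{-1}\psi$ have the required properties. $\square$

\bigskip
{\it Proof of Lemma 3.3.} In this proof $C$ denotes constants independent of $k$. The equality in (i) holds by construction.

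Near $\lambda(t)$, the variables $(p,\xi_1,\xi_2)$ are linear coordinates, and $|\lambda|^2=k|p|^2+|\xi_1|^2+|\xi_2|^2$. At $\lambda(t)$ the vectors $\xi_j$ are bounded, and so are the first two derivatives of $f_j$ and $\rho_j$ with respect to $p$. By (7), the second derivative of $g$ in the direction $(\dot p,\dot\xi)$ is at least
$$k|\dot p|^2+\varepsilon|\dot\xi|^2-C|\dot p|\,(|\dot p|+|\dot\xi|).$$
This is positive definite for large $k$, which proves (i).

For (ii), put $s=\nabla g(\lambda(t))$. By symmetry it suffices to show that
$$s\cdot\pi\lambda(t')<|\lambda(t)||\lambda(t')|\eqno(12)$$
for every permutation $\pi$ and every $t'$ with $\pi\lambda(t')\ne\lambda(t)$.

By (11), the entries of $s$ in the $j$-th group are $b_j+O(h)$ and $m+2\varphi'\sigma_j+O(h)$. So for large $k$, each of the first $k$ entries of $s$ exceeds each of the last $k$. The same is true of $\lambda(t')$. If $\pi$ mixes the two groups, a transposition strictly increases the left side of (12). It is thus enough to bound this side by the right side when $\pi$ preserves the groups, with equality only if $t'=t$ and $\pi\lambda(t)=\lambda(t)$.

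On the $j$-th group, $s$ is a constant vector plus $(1+f_j)\xi_j(t)$. Moreover,
$$\xi_j(t)\cdot\pi\xi_j(t')=\xi_j(t)\cdot\xi_j(t')+\tfrac12|\xi_j(t)-\xi_j(t')|^2-\tfrac12|\xi_j(t)-\pi\xi_j(t')|^2.$$
Hence
$$s\cdot\pi\lambda(t')\le s\cdot\lambda(t')+C(t-t')^2.$$
For $t=t'$ this inequality is strict unless $\pi\lambda(t)=\lambda(t)$. Since $s\cdot\lambda(t)=|\lambda(t)|^2$, this settles the case $t=t'$.

Let $t\ne t'$. The vector $N_j(t)$ in (11) is the gradient of a function vanishing on the cone over $\Sigma$. It is therefore orthogonal to $\lambda(t)$ and to $d\lambda(t)/dt$. The sum of the absolute values of its entries is at most $C$. Taylor's formula gives $|N_j(t)\cdot\lambda(t')|\le C(t-t')^2$, and so
$$s\cdot\pi\lambda(t')\le\lambda(t)\cdot\lambda(t')+C(t-t')^2.$$

On the other hand, (A) gives $|b_1(t)b_2(t')-b_2(t)b_1(t')|\ge|t-t'|/C$. This minor occurs $(k-1)^2$ times in Lagrange's identity for $\lambda(t)$ and $\lambda(t')$. Therefore
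$$|\lambda(t)|^2|\lambda(t')|^2-\big(\lambda(t)\cdot\lambda(t')\big)^2\ge(k-1)^2(t-t')^2/C.$$
Since $|\lambda(t)||\lambda(t')|\le Ck$, we obtain
$$|\lambda(t)||\lambda(t')|-\lambda(t)\cdot\lambda(t')\ge k(t-t')^2/C.$$
For large $k$ the last two estimates imply (12). $\square$

\section{Minimizers with unbounded derivatives}

In this section and the next, $\varphi$ is odd. Exchanging $x$ and $y$ replaces $u$ by $-u$ and interchanges the indices $1$ and $2$. It therefore suffices to check (B) and (C) for $0\le t\le1$.

Put $q=\alpha(\alpha-2)/2$, so that $\gamma^2=1+2q$. By (5), the characteristic polynomial $\Pi$ of $B$ satisfies
$$\begin{aligned}\Pi(1)&=-2qc^2-P(1+t)+Q(1-t-P),\\
\Pi(-1)&=-2qc^2+P(1-t)-Q(1+t+P).\end{aligned}\eqno(13)$$

\medskip
{\it Proof of Theorem 1.2.} Take $\varphi(t)=t$. Then $-1/2<q<0$, $P=qt$, $Q=0$ and $m=(\alpha-2)t$. In particular (A) holds. By (13),
$$\Pi(1)=-q(1+t)(2-t),\qquad\Pi(-1)=-q(1-t)(2+t).$$
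For $0\le t<1$ both values are positive, $|{\rm tr}\,B|<2$, and $B$ has a nonzero off-diagonal entry. Hence $-1<\beta_2<\beta_1<1$. At $t=1$ we have $\beta_1=1+q$ and $\beta_2=-1$. This proves (B).

Let $0\le t<1$. Since $w_1+w_2=1$, we have $(E_1,E_2)\ne(0,0)$. As $f_1,f_2$ range over $(-1,\infty)$, the numbers $\sigma_1$ and $\sigma_2$ range over $(-\infty,1)$ and $(-1,\infty)$. For small $\varepsilon>0$, the choice
$$\sigma_1=-t+\varepsilon w_2,\qquad\sigma_2=-t-\varepsilon w_1$$
satisfies (6).

Now let $t=1$. The function $\Pi(-1)=(1+\beta_1)(1+\beta_2)$ has a simple zero there, and $w_2\to1$, so $E_2(1)>0$. The limit $\omega_1=\lim w_1/c^2=E_1(1)/q$ is finite and nonnegative. The equation in (6) becomes
$$\omega_1(\sigma_1+1)+(1+f_2)E_2(1)=\tfrac12.$$
Choose $\sigma_1\in(-1,1)$ with $\omega_1(\sigma_1+1)<1/2$ and solve for $f_2$. Then $f_2>-1$, and $\sigma_2=-1<\sigma_1$. Thus (C) holds, and Proposition 3.1 applies. $\square$

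\bigskip
{\it Remark 4.1.} The profile $\varphi=t$ does not satisfy (C) for $\alpha<0$. At one value of $t\in(0,1)$, the vector $H$ is an eigenvector for $\beta_1$, while $\beta_1>1$. The equation in (6) would then require $\sigma_1=-t$, whereas $\sigma_1>1$. The profile in the next section is chosen so that $\beta_1<1$ wherever this alignment occurs.

\section{Unbounded minimizers}

Let $\alpha<0$, so that $q>0$ and $\gamma>1$. Take
$$\varphi(t)=\int_0^te^{-Ks^2/2}\,ds,\qquad\omega=\frac\varphi{\varphi'},\qquad K\ge1.$$
Then $P=q\omega$, $Q=2Ktc^2$, and $0\le\omega\le te^{Kt^2/2}$ for $t\ge0$. Since $\omega'=1+Kt\omega>0$, the function $m/\varphi'=\alpha\omega-2t$ has negative derivative. So (A) holds.

\bigskip
{\bf Lemma 5.1.} {\it If $K$ is large enough, then for $0\le t\le1$ the following hold.

$(i)$ $\beta_2<-1<\beta_1$ for $t<1$, and $E_1(1)>0>E_2(1)$.

$(ii)$ If $\beta_1\le1$, then $0<t<1/\sqrt2$ and $w_1>w_2$.

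$(iii)$ If $t<1$ and $w_1w_2=0$, then $\beta_1<1$.}

\bigskip
{\it Proof of Theorem 1.1.} Condition (B) follows from (i) and from the values $\beta_1=1+P$, $\beta_2=-1$ at $t=1$. Since $\beta_2\le-1$, we have $\sigma_2\le-1$ whenever $f_2>-1$. The inequality in (6) thus reduces to $\sigma_1>-1$. We check (C) in three cases.

Suppose first that $\beta_1>1$; this includes $t=1$. By (i) and (iii), $E_1>0>E_2$. The line $E_0+E_1f_1+E_2f_2=0$ therefore contains points with $f_1,f_2>0$, and at these points $\sigma_1>1$.

Suppose next that $\beta_1\le1$ and $w_2=0$. By (iii), $\beta_1<1$, so $E_1\ne0$. We take $f_2=0$ and choose $f_1>-1$ so that $\sigma_1=-t$. Then (6) holds.

Finally, suppose that $\beta_1\le1$ and $w_2>0$. Then $E_2\ne0$ by (i), and $w_1-w_2>-t$ by (ii). Choose $f_1>-1$ so close to $-1$ that $\sigma_1>-1$ and $w_1\sigma_1-w_2>-t$. The equation in (6) gives
$$\sigma_2=\frac{-t-w_1\sigma_1}{w_2}<-1,$$
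and this value corresponds to some $f_2>-1$.

So (C) holds, and Proposition 3.1 completes the proof. $\square$

\bigskip
{\it Proof of Lemma 5.1.} Put $H^\perp=tz+c\nu$. From (5),
$$B(H,H^\perp)=c\,\big[\,t(2t+P+Q)-\gamma(1-2t^2)\,\big],\eqno(14)$$
$$B(H,H)-B(H^\perp,H^\perp)=(1-2t^2)(2t+P+Q)+4\gamma tc^2.\eqno(15)$$
The square of (14) equals $w_1w_2(\beta_1-\beta_2)^2$, and (15) equals $(w_1-w_2)(\beta_1-\beta_2)$.

(i) By (13),
$$\Pi(-1)=(1-t)\,\big[\,P-2q(1+t)-2Kt(1+t)(1+t+P)\,\big].$$
The bracket is negative on $[0,1]$. This is clear if $2Kt\ge1$. If $2Kt<1$, then $\omega\le e^{1/8}/2<2$, so that $P<2q$.

Hence $\beta_2<-1<\beta_1$ for $t<1$. Moreover, $\Pi(-1)=(1+\beta_1)(1+\beta_2)$ has a simple zero at $t=1$, and $w_2\to1$, so $E_2(1)<0$. The bracket in (14) equals $2+P+\gamma>0$ at $t=1$, so $w_1/c^2$ has a positive limit. Since $\beta_1(1)=1+P>1$, we get $E_1(1)>0$.

(ii) For $t\ge1/\sqrt2$ we have
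$$\omega\ge e^{K/4}\int_0^{1/2}e^{-Ks^2/2}\,ds\ge\tfrac12e^{K/8}.$$
For large $K$ this gives $P\ge1$ and $\beta_1\ge t+P>1$. At $t=0$ we have $\beta_1=\gamma>1$. So $\beta_1\le1$ forces $0<t<1/\sqrt2$, and there (15) is positive.

(iii) If $t<1$ and $w_1w_2=0$, then (14) gives
$$t(2t+P+Q)=\gamma(1-2t^2).$$
Hence $0<t<1/\sqrt2$ and $Kt^2\le tQ\le\gamma$. As $K\to\infty$, uniformly over such $t$,
$$t\to0,\qquad P\le q\,te^{\gamma/2}\to0,\qquad Q=\frac{\gamma(1-2t^2)}t-2t-P\to\infty.$$
By (13), $\Pi(1)>0$ for large $K$. Since $\beta_2<1$, it follows that $\beta_1<1$. $\square$

\bigskip
\centerline{\bf REFERENCES}
\bigskip

\noindent[Ba] J. M. Ball, {\it Differentiability properties of symmetric and isotropic functions}, Duke Math. J. 51 (1984), 699--728.

\medskip\noindent[BS1] A. Bhattacharya, A. Skorobogatova, {\it Variational integrals on Hessian spaces: partial regularity for critical points}, arXiv:2307.01191.

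\medskip\noindent[BS2] A. Bhattacharya, A. Skorobogatova, {\it A singular minimizer of a uniformly convex Hessian-dependent functional}, arXiv:2611.20396.

\medskip\noindent[BW] A. Bhattacharya, M. Warren, {\it Regularity bootstrapping for fourth order nonlinear elliptic equations}, arXiv:1706.05501.

\medskip\noindent[CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, 1995.

\medskip\noindent[D] C. Davis, {\it All convex invariant functions of hermitian matrices}, Arch. Math. 8 (1957), 276--278.

\medskip\noindent[G] M. Ghomi, {\it Strictly convex submanifolds and hypersurfaces of positive curvature}, J. Differential Geom. 57 (2001), 239--271.

\medskip\noindent[M] V. G. Maz'ya, {\it Examples of nonregular solutions of quasilinear elliptic equations with analytic coefficients}, Funct. Anal. Appl. 2 (1968), 230--234.

\medskip\noindent[MS] C. Mooney, O. Savin, {\it Some singular minimizers in low dimensions in the calculus of variations}, Arch. Ration. Mech. Anal. 221 (2016), 1--22.

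\medskip\noindent[N] J. Ne\v cas, {\it Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity}, in: Theory of Nonlinear Operators, Akademie-Verlag, Berlin, 1977, 197--206.

\medskip\noindent[NV] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. 228 (2011), 1718--1741.

\medskip\noindent[SY1] V. \v Sver\'ak, X. Yan, {\it A singular minimizer of a smooth strongly convex functional in three dimensions}, Calc. Var. Partial Differential Equations 10 (2000), 213--221.

\medskip\noindent[SY2] V. \v Sver\'ak, X. Yan, {\it Non-Lipschitz minimizers of smooth uniformly convex functionals}, Proc. Natl. Acad. Sci. USA 99 (2002), 15269--15276.

\end{document}
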